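\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Multiplicities and $K$-semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arezzo, Della Vedova and La Nave
which reduces $K$-semistability to smooth test configurations with reduced
simple normal crossing central fibre. In place of the semistable reduction
theorem we use an elementary rule for blowing up, which lowers the largest
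multiplicity of the central fibre. The Futaki invariant is then read off
from one Hilbert polynomial in two variables.
\end{abstract}

\maketitle

\section{Introduction}

The obstructions to constant scalar curvature K\"ahler metrics found by Tian
\cite{T} and Donaldson \cite{D1} come from degenerations of a polarized
manifold. The limit of such a degeneration can be a very singular scheme, and
one would like to know how much of this generality is needed. Arezzo, Della
Vedova and La Nave \cite{ADL} showed that, for $K$-semistability, reduced
normal crossings are enough. Our purpose is to derive their theorem directly
from resolution of singularities.

We first fix the definitions, with the sign convention of \cite{ADL}.
Throughout, $M$ is a connected complex projective manifold of dimension
$n\ge1$ and $A$ is an ample line bundle on it.

\begin{defn}
\begin{enumerate}
\item A \emph{test configuration} $(X,L)$ for $(M,A)$ is a flat, projective,
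$\CC^*$-equivariant morphism of schemes $t:X\to\CC$, with a linearized
relatively ample line bundle $L$, whose fibre over $1$ is isomorphic to
$(M,A^e)$. The integer $e>0$ is its \emph{exponent}.
\item Let $\CC^*$ act on sections by
$(\tau\cdot\sigma)(x)=\tau\cdot\sigma(\tau^{-1}x)$, so that $t$ has weight
$-1$. For $k\gg0$ write the dimension and the total weight of
$H^0(X_0,L_0^k)$ as
\[
N(k)=a_0k^n+a_1k^{n-1}+\cdots,\qquad w(k)=b_0k^{n+1}+b_1k^n+\cdots .
\]
The \emph{Futaki invariant} is $F(X,L)=b_1/a_0-a_1b_0/a_0^2$. One calls
$(M,A)$ \emph{$K$-semistable} if $F(X,L)\le0$ for all its test configurations.
\item We call $X$ \emph{semistable} if it is smooth and $X_0$ is a reduced
simple normal crossing divisor.
\end{enumerate}
\end{defn}

The base change of $X$ of degree $d$ is
\[
X^{(d)}=\{(x,s)\in X\times\CC : t(x)=s^d\},\qquad
\tau\cdot(x,s)=(\tau^d x,\tau s),
\]
mapped to $\CC$ by $s$ and polarized by the pull-back of $L$, still written
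$L$. The central fibre is unchanged and its weights are multiplied by $d$, so
\begin{equation}\label{eq:base}
F(X^{(d)},L)=d\,F(X,L).
\end{equation}

We prove the main theorem of \cite{ADL} (Theorem 1.2 there) in the following
form.

\begin{thm}\label{thm:main}
Let $(X,L)$ be any test configuration for $(M,A)$. There are an integer
$d\ge1$, a number $\delta\ge0$ and semistable test configurations $(X',L'_r)$
for $(M,A)$, indexed by $r\gg0$ and all with the same total space $X'$
dominating $X^{(d)}$, such that
\[
F(X',L'_r)=d\,F(X,L)+\delta+O(1/r).
\]
Hence one of the following holds:
\begin{enumerate}
\item $\delta>0$, and $d\,F(X,L)<F(X',L'_r)$ for all large $r$;
\item $\delta=0$, and for each $\varepsilon>0$ we have
$|d\,F(X,L)-F(X',L'_r)|<\varepsilon$ for all large $r$.
\end{enumerate}
The first case occurs exactly when the non-normal locus of $X^{(d)}$ has
codimension one.
\end{thm}

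It has the following consequence \cite[Theorems 1.3 and 1.4(2)]{ADL}.

\begin{cor}\label{cor:ss}
Suppose that $F(X,L)>0$, or that $F(X,L)=0$ and the non-normal locus of $X$
has codimension one. Then $(M,A)$ has a semistable test configuration with
positive Futaki invariant. In particular, semistable test configurations
suffice to check $K$-semistability.
\end{cor}

A proof of Theorem \ref{thm:main} has to construct $X'$ and to compare Futaki
invariants. For the comparison, \cite{ADL} extends the CM line to big and nef
bundles, proves that it is continuous, and appeals to Ross--Thomas
\cite[Proposition 5.1]{RT}. The shortest later route we know normalizes $X$
and uses the intersection formula of Wang \cite{W} and Odaka \cite{O};
arguments of this kind are in \cite{LX,BHJ,DR}. Both routes take $X'$ from
the semistable reduction theorem of \cite{KKMS}, which must in addition be
made equivariant. That theorem needs much more than resolution of
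singularities. It rests on the theory of toroidal embeddings and on the
Knudsen--Mumford--Waterman theorem on regular unimodular triangulations. The
latter has been simplified in \cite{HPPS} and generalized in \cite{ALT}, but
these proofs still involve compatible triangulations of Cayley polytopes and
an induction on lattice indices.

The main point of this paper is that none of this theory is needed. Suppose
that the total space is smooth and that the central fibre has simple normal
crossing support and largest multiplicity $m\ge2$. We resolve the
hypersurface $t=s^m$ by separating the zeros of $t/s^m$ from its poles, two
divisors at a time. When the pairs are taken in the right order, an identity
between $2\times2$ determinants shows that all the new multiplicities are
less than $m$. We then repeat. Every centre is the intersection of two
invariant divisors, so there is nothing to glue, and projectivity and
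equivariance are automatic. The comparison of Futaki invariants needs only
Euler characteristics, and uses neither the CM line nor the intersection
formula. Thus resolution of singularities, which the earlier proofs also use,
is the only deep result we quote.

Several ingredients are borrowed. Separating the zeros and poles of a
monomial by blow-ups in codimension two is classical; see De Concini--Procesi
\cite{DP} and Goward \cite{G}. Star subdivisions that preserve a numerical
bound also appear, for another purpose, in \cite{Oda3}. Removing
multiplicities by successive base changes is familiar for curves
\cite[\S3.C]{HM}. Computing weights on a compactification goes back to
\cite{D1,W,O}, and Lemma \ref{lem:weight} can be found in \cite[\S3]{BHJ}.
The polarizations $L'_r$ and the idea of discarding higher direct images come
from \cite{ADL}, and the source of the jump $\delta$ was identified in
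\cite{RT}. What we believe to be new is the order of the blow-ups in Lemma
\ref{lem:key} and the resulting drop of the largest multiplicity in every
dimension.

The method also gives the application to the Calabi energy
\cite[Theorem 1.5]{ADL}. Let $\|X,L\|$ be the limit of $1/k$ times the
standard deviation of the weights of $H^0(X_0,L_0^k)$. When it is not zero,
put $\Psi(X,L)=e\,F(X,L)/\|X,L\|$. Up to a positive factor depending only on
$(M,A)$, this is the lower bound found by Donaldson \cite{D2}.

\begin{cor}\label{cor:calabi}
The supremum of $\Psi$ over the test configurations for $(M,A)$ equals its
supremum over the semistable ones.
\end{cor}

Section \ref{sec:mult} constructs $X'$. Theorem \ref{thm:main} and the two
corollaries are proved in Section \ref{sec:app}.

\section{Lowering multiplicities by base change and blow-ups in codimension
two}\label{sec:mult}

Polarizations play no role in this section.

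\begin{defn}
A \emph{degeneration} of $M$ is a flat, projective, $\CC^*$-equivariant
morphism $t:X\to\CC$ with $X_1\simeq M$. A \emph{modification} is an
equivariant $\CC$-morphism of degenerations $\beta:X'\to X$ which is an
isomorphism over $\CC^*$, and for which there is an invariant $\beta$-ample
Cartier divisor $H$ supported on $X'_0$.
\end{defn}

The action identifies $X\setminus X_0$ with $M\times\CC^*$, so by flatness a
degeneration is an integral scheme. The blow-up of an invariant subscheme
supported on $X_0$ is a modification. Modifications are preserved by the base
changes $X\mapsto X^{(d)}$. They are also closed under composition: add a
large multiple of the pull-back of the lower divisor $H$ to the upper one.

We use Hironaka's theorem in its functorial form, which is equivariant
\cite[Theorems 3.35, 3.36 and Proposition 3.9.1]{Ko}. Since
$X\setminus X_0$ is smooth, it gives the following.

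\begin{thm}[Hironaka]\label{thm:hir}
For each degeneration $X$ there is a composition $Y\to X$ of blow-ups, with
invariant centres lying over $0$, such that $Y$ is smooth and $Y_0$ has
simple normal crossing support.
\end{thm}

Let $Y$ be any smooth degeneration whose central fibre $Y_0=\sum m_iD_i$ has
simple normal crossing support, and suppose that $m=\max m_i\ge2$. Put
\[
W=Y\times\CC,\qquad g=t/s^m,
\]
where $s$ is the coordinate on the second factor. On $W$, and on the blow-ups
of $W$ below, a \emph{component} means an irreducible component of the
divisor $\{ts=0\}$. The \emph{label} of a component $U$ is the vector
\[
u=(u_1,u_2)=(\ord_U g,\ \ord_U s)\in\ZZ^2 .
\]
We denote it by the corresponding lower case letter. On $W$ the components
have simple normal crossings, and their labels are $(m_i,0)$ and $(-m,1)$.

Suppose that we blow up the intersection of two components $U$ and $V$. The
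space stays smooth, the components still have simple normal crossings, and
$U$ and $V$ become disjoint. The new components, one over each connected
component of $U\cap V$, are mutually disjoint and have label $u+v$. They can
only meet old components which met $U\cap V$. In particular, after any number
of such blow-ups all labels are non-zero and lie in the cone spanned by
$(1,0)$ and $(-m,1)$. Their arguments therefore lie in $[0,\pi)$.

Call $(U,V)$ a \emph{bad pair} if $U$ meets $V$ and $u_1>0>v_1$. Its
\emph{angle} is $\arg v-\arg u$, and its \emph{determinant} is
\begin{equation}\label{eq:det}
\det(u,v)=u_1v_2+u_2|v_1| .
\end{equation}
As long as there are bad pairs, we apply this rule.
\begin{quote}
\emph{Among the bad pairs of largest angle choose one, $(U,V)$, of largest
determinant, and blow up $U\cap V$.}
\end{quote}

\begin{lem}\label{lem:key}
After finitely many steps no bad pair is left. Every label of the form
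$(0,b)$ which occurs has $b<m$.
\end{lem}

\begin{proof}
Let $(U,V)$ be the pair chosen at some step, and let $Z$ be a component
meeting $U\cap V$, possibly $U$ or $V$ itself. Then
\begin{equation}\label{eq:between}
\arg u\le\arg z\le\arg v,
\end{equation}
for otherwise $(Z,V)$ or $(U,Z)$ would be a bad pair of larger angle.

We claim that the following holds at every stage.
\begin{itemize}
\item[$(*)$] If two components $P$ and $Q$ meet, then $|\det(p,q)|\le m$. In
case of equality, $m$ divides $p_1$ and $q_1$.
\end{itemize}
This is clear on $W$. After a blow-up, we need only check the labels $u+v$
and $z$, with $Z$ as above. We have
\[
\det(u+v,z)=\det(u,z)-\det(z,v).
\]
By \eqref{eq:between} and $(*)$, both determinants on the right lie in
$[0,m]$. Hence $|\det(u+v,z)|\le m$. Suppose that $\det(u+v,z)=m$. Then
$\det(u,z)=m$ and $\det(z,v)=0$. So $z$ is a positive multiple of $v$, and
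$(U,Z)$ is a bad pair with the same angle as $(U,V)$. The rule gives
$\det(u,v)\ge\det(u,z)=m$. Applying $(*)$ to both pairs, we see that $m$
divides $u_1$, $v_1$ and $z_1$, as required. The case $\det(u+v,z)=-m$ is the
same, with $(Z,V)$ in place of $(U,Z)$. This proves the claim.

The labels of a bad pair satisfy $u_1\ge1$, $u_2\ge0$ and
$1\le|v_1|\le mv_2$. By \eqref{eq:det} and $(*)$ it follows that
$u_1,u_2,v_2\le m$ and $|v_1|\le m^2$. So the angles of bad pairs belong to a
fixed finite set. Each step removes a bad pair of largest angle. The bad
pairs it creates have strictly smaller angle, by \eqref{eq:between} and
because $\arg u<\arg(u+v)<\arg v$. Hence the process stops.

Finally, a label $(0,b)$ does not occur on $W$. So it equals $u+v$ for a bad
pair with $v_1=-u_1$, and \eqref{eq:det} reads $\det(u,v)=u_1b$. If $b\ge m$,
then $(*)$ forces both $u_1=1$ and $m\mid u_1$. This contradicts $m\ge2$.
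\end{proof}

\begin{rem}
For the local equation $t=x^3y^2$, with $m=3$, the initial labels are
$(3,0)$, $(2,0)$, $(-3,1)$. The rule creates $(0,1)$, $(-1,1)$, $(1,1)$,
$(0,2)$, in this order, and stops.
\end{rem}

\begin{prop}\label{prop:lower}
There is a modification $Y'\to Y^{(m)}$ such that $Y'$ is smooth, $Y'_0$ has
simple normal crossing support, and all multiplicities of $Y'_0$ are less
than $m$.
\end{prop}

\begin{proof}
Let $W'\to W$ be the result of the process. The zero and polar divisors of
$g$ on the smooth variety $W'$ are disjoint, so $g$ is a morphism
$W'\to\PP^1$. Set $Y'=g^{-1}(1)$. It meets only those components whose label
has the form $(0,b)$.

The torus $(\CC^*)^2$ acts on $W=Y\times\CC$ factor by factor. Being
connected, it preserves each component, and so it lifts through all the
blow-ups. The subgroup $\{(1,\tau)\}$ multiplies $g$ by $\tau^{-m}$. Its
generating vector field $\xi$ is thus tangent to every intersection of
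components, and $dg(\xi)=-m\ne0$ along $Y'$. Hence $Y'$ is smooth and
transverse to all these intersections. The divisor of $s$ on $Y'$ therefore
has simple normal crossing support, and each of its multiplicities is the
entry $b$ of a label $(0,b)$. By Lemma \ref{lem:key}, $b<m$.

All the centres lie over $s=0$, because $v_2\ge1$ in a bad pair. So the dense
open subset $\{s\ne0\}$ of $Y'$ maps isomorphically onto
$\{t=s^m,\ s\ne0\}\subset W$. We get a projective morphism $Y'\to Y^{(m)}$,
which is equivariant for the subgroup $\{(\tau^m,\tau)\}$ fixing $g$. Some
integral combination of the exceptional divisors of $W'\to W$ is relatively
ample, and its restriction to $Y'$ serves as $H$.
\end{proof}

\begin{cor}\label{cor:model}
For each degeneration $X$ there are $d\ge1$ and a modification
$X'\to X^{(d)}$ with $X'$ semistable.
\end{cor}

\begin{proof}
Take $Y\to X$ as in Theorem \ref{thm:hir}, and apply Proposition
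\ref{prop:lower} until the largest multiplicity is $1$. Since
$(X^{(a)})^{(b)}=X^{(ab)}$, the base changes of the successive modifications
compose to a modification of $X^{(d)}$, where $d$ is the product of the
degrees used.
\end{proof}

\begin{rem}
These degrees decrease strictly. So $d$ divides $m!$, where $m$ is the
largest multiplicity on the first resolution $Y$, whatever the dimension of
$M$.
\end{rem}

\section{Applications}\label{sec:app}

We now follow the Futaki invariant through a modification. We use Snapper's
theorem \cite[Chapter I, \S1]{Kl}: if $\mathcal F$ is a coherent sheaf and
$L_1,L_2$ are line bundles on a proper scheme over $\CC$, then
$\chi(\mathcal F\otimes L_1^x\otimes L_2^y)$ is a polynomial in $(x,y)$ of
total degree at most $\dim\supp\mathcal F$.

Let $(X,L)$ be a test configuration. Over $\CC^*$ the action identifies it
with $(M,A^e)\times\CC^*$, acted on through the second factor only. Gluing in
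$(M,A^e)\times(\PP^1\setminus\{0\})$ gives a flat proper family
$t:\bar X\to\PP^1$ with a relatively ample line bundle $\bar L$. The next
lemma is well known, and we include its proof.

\begin{lem}\label{lem:weight}
If $\chi(\bar X,\bar L^k)=c_0k^{n+1}+c_1k^n+\cdots$, then
\[
F(X,L)=\frac{c_1}{a_0}-\frac{a_1c_0}{a_0^2}-1 .
\]
\end{lem}

\begin{proof}
For $k\gg0$ the higher direct images of $\bar L^k$ vanish, and $t_*\bar L^k$
is a vector bundle with fibre $H^0(X_0,L_0^k)$ at $0$. The graded free
$\CC[t]$-module $H^0(X,L^k)$ has a homogeneous basis $\sigma_i$, whose
weights $\lambda_i$ are those of $H^0(X_0,L_0^k)$. The sections
$t^{\lambda_i}\sigma_i$ are invariant, hence constant in the trivialization
over $\CC^*$. So they extend to a frame over $\PP^1\setminus\{0\}$, and
$t_*\bar L^k\simeq\bigoplus_i\OO(\lambda_i)$. Thus
$\chi(\bar X,\bar L^k)=w(k)+N(k)$, which gives $c_0=b_0$ and $c_1=b_1+a_0$.
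\end{proof}

\begin{prop}\label{prop:futaki}
Let $\beta:X'\to X$ be a modification with divisor $H$, and put
$L'_r=\beta^*L^r\otimes\OO(H)$. For $r\gg0$ the pair $(X',L'_r)$ is a test
configuration for $(M,A)$, and
\[
F(X',L'_r)=F(X,L)+\delta+O(1/r)
\]
with $\delta\ge0$. Moreover $\delta>0$ if and only if the support of
$\mathcal Q=\beta_*\OO_{X'}/\OO_X$ has dimension $n$.
\end{prop}

\begin{proof}
The bundle $L'_r$ is linearized because $H$ is invariant, and it is
relatively ample for $r\gg0$. Away from the central fibre it equals $L^r$. So
$(X',L'_r)$ is a test configuration of exponent $er$, with Hilbert polynomial
$N(rk)$.

Extend $\beta$ to $\bar X'\to\bar X$ by the identity, and let $P_j$ be the
homogeneous part of degree $j\le n+1$ of the polynomial
\[
P(x,y)=\chi\bigl(\bar X',\beta^*\bar L^x\otimes\OO(yH)\bigr).
\]
For $(X',L'_r)$, the numbers $a_0,a_1,c_0,c_1$ are replaced by $a_0r^n$,
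$a_1r^{n-1}$, $P_{n+1}(r,1)$, $P_n(r,1)$. By Lemma \ref{lem:weight},
\begin{equation}\label{eq:poly}
F(X',L'_r)=\frac{P_n(1,1/r)}{a_0}-\frac{a_1P_{n+1}(1,1/r)}{a_0^2}-1 .
\end{equation}
This is a polynomial in $1/r$, and its constant term is determined by
$P(k,0)$. The Leray spectral sequence and the projection formula give
\[
P(k,0)=\chi(\bar L^k)+\chi(\mathcal Q\otimes\bar L^k)
+\sum_{i>0}(-1)^i\chi(R^i\beta_*\OO_{\bar X'}\otimes\bar L^k).
\]
For $i>0$ the sheaf $R^i\beta_*\OO_{\bar X'}$ is supported on the locus over
which $\beta$ has fibres of positive dimension. The preimage of this locus
lies in $X'_0$, which has dimension $n$, so the locus has dimension at most
$n-1$. The last sum is therefore $O(k^{n-1})$. The sheaf $\mathcal Q$ is
supported on $X_0$, where $L$ is ample. So
$\chi(\mathcal Q\otimes\bar L^k)=qk^n+O(k^{n-1})$ with $q\ge0$, and $q>0$
exactly when $\dim\supp\mathcal Q=n$. We conclude that $P_{n+1}(1,0)=c_0$ and
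$P_n(1,0)=c_1+q$. Now \eqref{eq:poly} and Lemma \ref{lem:weight} give the
statement, with $\delta=q/a_0$.
\end{proof}

The results of the introduction follow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta:X'\to X^{(d)}$ from Corollary \ref{cor:model}. Apply Proposition
\ref{prop:futaki} to $(X^{(d)},L)$ and use \eqref{eq:base}. This gives the
expansion, and with it the alternative. Since $X'$ is normal and $\beta$ is
proper and birational, $\beta_*\OO_{X'}$ is the integral closure of
$\OO_{X^{(d)}}$. So $\supp\mathcal Q$ is the non-normal locus of $X^{(d)}$,
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
The map $X^{(d)}\to X$ is finite and faithfully flat, so every point over a
non-normal point of $X$ is non-normal. Thus $d\,F(X,L)+\delta>0$ under either
hypothesis, and $F(X',L'_r)>0$ for large $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:calabi}]
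Let $\|X,L\|\neq0$. Base change multiplies both $F$ and the norm by $d$, so
it preserves $\Psi$. By Corollary \ref{cor:model} we may then assume that $X$
has a semistable modification $X'$. In the notation of Proposition
\ref{prop:futaki}, choose an integer $c>0$ with $-cX'_0\le H\le cX'_0$ and
$t^c\mathcal Q=0$. Then
\[
t^{ck}H^0(X,L^{rk})\subset H^0\bigl(X',(L'_r)^k\bigr)
\subset t^{-c(k+1)}H^0(X,L^{rk}).
\]
In a free $\CC[t]$-module with a basis of weights $\lambda_i$, the part of
weight $\lambda$ has dimension $\#\{i:\lambda_i\ge\lambda\}$. Hence the
weights of $(L'_r)^k$ and of $L^{rk}$ on the central fibres, listed in
increasing order, differ term by term by at most $c(k+1)$. It follows that
$\|X',L'_r\|$ differs from $r\|X,L\|$ by at most $c$. Therefore
\[
\lim_{r\to\infty}\Psi(X',L'_r)
=\frac{e\,(F(X,L)+\delta)}{\|X,L\|}\ge\Psi(X,L). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

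\bibitem{ALT} K. Adiprasito, G. Liu, M. Temkin,
\emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

\bibitem{ADL} C. Arezzo, A. Della Vedova, G. La Nave,
\emph{Singularities and $K$-semistability}, arXiv:0906.2475.

\bibitem{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson,
\emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of
pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem{DP} C. De Concini, C. Procesi,
\emph{Complete symmetric varieties II. Intersection theory},
Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

\bibitem{DR} R. Dervan, J. Ross,
\emph{K-stability for K\"ahler manifolds},
Math. Res. Lett. \textbf{24} (2017), 689--739.

\bibitem{D1} S. K. Donaldson,
\emph{Scalar curvature and stability of toric varieties},
J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{D2} S. K. Donaldson,
\emph{Lower bounds on the Calabi functional},
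J. Differential Geom. \textbf{70} (2005), 453--472.

\bibitem{G} R. A. Goward, Jr.,
\emph{A simple algorithm for principalization of monomial ideals},
Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik, F. Santos,
\emph{Existence of unimodular triangulations --- positive results},
Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem{HM} J. Harris, I. Morrison,
\emph{Moduli of curves}, Grad. Texts in Math. 187, Springer, 1998.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Kl} S. L. Kleiman,
\emph{Toward a numerical theory of ampleness},
Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem{Ko} J. Koll\'ar,
\emph{Lectures on resolution of singularities},
Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{LX} C. Li, C. Xu,
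\emph{Special test configuration and K-stability of Fano varieties},
Ann. of Math. \textbf{180} (2014), 197--232.

\bibitem{O} Y. Odaka,
\emph{A generalization of the Ross--Thomas slope theory},
Osaka J. Math. \textbf{50} (2013), 171--185.

\bibitem{RT} J. Ross, R. Thomas,
\emph{A study of the Hilbert--Mumford criterion for the stability of
projective varieties}, J. Algebraic Geom. \textbf{16} (2007), 201--255.

\bibitem{T} G. Tian,
\emph{K\"ahler--Einstein metrics with positive scalar curvature},
Invent. Math. \textbf{130} (1997), 1--37.

\bibitem{W} X. Wang,
\emph{Height and GIT weight}, Math. Res. Lett. \textbf{19} (2012), 909--926.

\bibitem{Oda3} \emph{Oda's conjecture in dimension 3},
preprint, arXiv:2612.15257.

\end{thebibliography}

\end{document}
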